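\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainResult}{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
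\DeclareMathOperator{\dist}{dist}

\title{The shift radix systems with self-affine tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berth\'e, Siegel, Steiner, Surer and Thuswaldner attached a collection of fractal tiles to every contractive shift radix system. They asked for which parameters these tiles are given by a finite graph-directed system, and for which parameters they have finitely many shapes.

We determine, in every dimension, all parameters whose tiles are self-affine, that is, graph-directed and of finite local complexity. The answer is an explicit algebraic condition. It is satisfied by monic canonical number systems and Pisot units, and by further parameters that come from roots of Pisot units. Outside an explicit family of degenerate algebraic parameters, finite local complexity need not be assumed.

We also show that finitely many shapes can occur only if the inverses of the eigenvalues of the system are algebraic integers. This proves the conjecture that non-monic canonical number systems and non-unit Pisot numbers always produce infinitely many shapes. An example shows that finitely many shapes do not imply a graph-directed structure.
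\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Shift radix systems and their tiles}
The \emph{shift radix system} (SRS) with parameter $\br=(r_0,\ldots,r_{d-1})\in\R^d$ is the map
\[
\tau:\Z^d\to\Z^d,\qquad \bx=(x_0,\ldots,x_{d-1})^t\mapsto(x_1,\ldots,x_{d-1},-\lfloor\br\bx\rfloor)^t .
\]
It was introduced in \cite{ABBPT} as a common generalization of beta-expansions and canonical number systems (CNS); see \cite{KT} for a survey. It is a rounded version of the companion matrix $M$ of
\[
P(X)=X^d+r_{d-1}X^{d-1}+\cdots+r_0 .
\]
We always assume that $r_0\ne0$ and that all roots of $P$ lie in the open unit disk. Berth\'e, Siegel, Steiner, Surer and Thuswaldner \cite{BSSST} defined the \emph{SRS tile} $\T(\bx)$ as the Hausdorff limit of the sets $M^n\tau^{-n}(\bx)$. These tiles cover $\R^d$ and satisfy
\begin{equation}\label{eq:set}
\T(\bx)=\bigcup_{\by\in\tau^{-1}(\bx)}M\T(\by)\qquad(\bx\in\Z^d).
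\end{equation}

\subsection*{The classification problem}
For the parameters of monic CNS and of Pisot units, the infinite system \eqref{eq:set} collapses to a finite graph-directed iterated function system (GIFS). The twin dragon and the Rauzy fractal arise in this way. The finite graph is what gives access to the boundary, the dimension and the topology of these tiles. Problem~7.2 of \cite{BSSST} asks for all parameters for which such a collapse occurs. The same paper conjectures that non-monic CNS and non-unit Pisot numbers always give infinitely many shapes up to translation \cite[Section~4.1]{BSSST}, and proves this for the single parameter $\br=(-2/3)$. Later work established tiling properties and null boundaries for rational and Pisot parameters \cite{ST,MS,Barge}, but to our knowledge both questions have remained open.

\subsection*{Self-affine SRS tiles}
We call the tiles \emph{self-affine} if \eqref{eq:set} is a finite GIFS and the collection has finite local complexity, as is customary for self-affine tilings. Precise definitions are given in Section~\ref{sec:def}. Consider the following condition on the parameter.
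\begin{itemize}
\item[$(\star)$] There are $k\ge1$, a real number $b$ such that $|b|$ is a Pisot unit, and a monic divisor $H\in\R[X]$ of $X^k-b$ (possibly $H=1$) with
\[
\frac{P(X)H(X)}{P(0)H(0)}\in\Z[X].
\]
\end{itemize}

\begin{MainResult}\label{res:1}
The SRS tiles of a parameter $\br$ are self-affine if and only if $\br$ satisfies $(\star)$.
\end{MainResult}

The choice $H=1$ gives the monic CNS, and $H=X-\beta$ gives the Pisot units. The condition also allows negative bases, products of these polynomials with CNS polynomials, and roots of Pisot units; see Example~\ref{ex:pent}. We make no arithmetic assumption on $\br$, and we do not assume that the tiles form a tiling.

\subsection*{Finitely many shapes}
The first half of the proof uses much less than self-affinity.

\begin{MainResult}\label{res:2}
If the SRS tiles have finitely many shapes up to translation, then all eigenvalues of $M^{-1}$ are algebraic integers. In particular, there are infinitely many shapes for every primitive non-monic expanding polynomial, for every non-unit Pisot number of degree at least two, and for every parameter with a transcendental coordinate.
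\end{MainResult}

Two points are not settled here. First, if finite local complexity is dropped from Result~\ref{res:1}, then we obtain the same classification except for an explicit family of degenerate algebraic parameters. A further GIFS in this family would have tiles that overlap in positive measure. Secondly, we do not determine all parameters with finitely many shapes. This class is strictly larger than the class $(\star)$, as Example~\ref{ex:cubic} shows.

\subsection*{Related work and method}
For self-affine tilings, the integrality of the eigenvalues goes back to Thurston \cite{Thurston} (see \cite{KS}), and the role of Pisot families is studied in \cite{LS}. Those arguments use a substitution rule and finite local complexity, neither of which is available in Result~\ref{res:2}. The binomial in $(\star)$ appears because an expanding map has to permute the directions of finitely many hyperplanes. This mechanism is known from the work of Bowen \cite{Bowen} and Cawley \cite{Cawley} on Markov partitions, and from the characterization of substitutional cut and project sets by Harriss, Koivusalo and Walton \cite{HKW}. The sufficiency of $(\star)$ follows the classical argument of Bertrand and Schmidt \cite{Bertrand,Schmidt80}; compare the soficness theorem of Akiyama and Caalim \cite{AC}.

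The difficulty in our setting is that the hypotheses concern the tiles as sets, and a tile does not reveal the lattice points that produced it. A change in the rounding might therefore leave no geometric trace. We embed the SRS in a family of systems indexed by a compact group, an algebraic dynamical system in the sense of \cite{Schmidt95} that generalizes the spaces used in \cite{ST,MS}. We prove that no large invariant subgroup can leave the tiles unchanged. Each failure of the asserted algebraic conditions then produces such a subgroup.

\subsection*{Structure of the paper}
Section~\ref{sec:def} states the theorems, and Section~\ref{sec:suff} proves that $(\star)$ is sufficient. The compact group is introduced in Section~\ref{sec:hull}. In Section~\ref{sec:rigid} we study how tiles react to perturbations. Results~\ref{res:2} and~\ref{res:1} are proved in Sections~\ref{sec:shapes} and~\ref{sec:nec}. The last two sections contain examples and open questions.

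\section{Definitions and statement of the theorems}\label{sec:def}

\subsection{Notation}
Put $\be=(0,\ldots,0,1)^t$. Fix $\rho<1$ and a norm with $\|M\bx\|\le\rho\|\bx\|$, and let $R=\sum_{j\ge0}\|M^j\be\|$. The shift on sequences is $(\sigma y)_n=y_{n+1}$, and for a Laurent polynomial $f$ we abbreviate $f(\sigma)y$ to $fy$. For a real sequence $y$ we write $\by_n=(y_n,\ldots,y_{n+d-1})^t$, so that
\begin{equation}\label{eq:state}
\by_{n+1}=M\by_n+(Py)_n\,\be .
\end{equation}
The orbits of $\tau$ are the integer sequences $x$ whose \emph{digits} $v_n=(Px)_n$ lie in $[0,1)$. By \cite[Proposition~3.6]{BSSST}, the tile $\T(\bx)$ consists of the points
\begin{equation}\label{eq:point}
\bx-\sum_{j\ge0}v_{-1-j}M^j\be ,
\end{equation}
taken over all two-sided orbits with $\bx_0=\bx$.

If all $r_i$ are algebraic, let $A\in\Z[X]$ be the primitive polynomial of least degree that is divisible by $P$ and has leading coefficient $a>0$. We write
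\[
A=aPQ,\qquad Q\in\R[X]\ \text{monic}.
\]
Every irreducible factor of $A$ has a root in common with $P$, and $Q=1$ if and only if $\br\in\Q^d$. The eigenvalues of $M^{-1}$ are algebraic integers if and only if $A(0)=\pm1$. If some $r_i$ is transcendental, we put $A=0$.

\subsection{Finiteness properties of the tiles}

\begin{definition}[Shapes, GIFS, local complexity]\leavevmode
\begin{itemize}
\item The tiles have \emph{finitely many shapes} if they form finitely many translation classes.
\item They \emph{satisfy a GIFS} if one can write $\T(\bx)=K_{i(\bx)}+\bt(\bx)$, where the \emph{type} $i(\bx)$ takes finitely many values, in such a way that the multiset
\[
\big\{\big(i(\by),\,M\bt(\by)-\bt(\bx)\big)\mid \by\in\tau^{-1}(\bx)\big\}
\]
depends only on $i(\bx)$. Thus tiles of equal type have the same set equation \eqref{eq:set}.
\item They have \emph{finite local complexity} (FLC) if, for each $C$, the pairs $(\T(\bx),\T(\by))$ with $\|\bx-\by\|\le C$ form finitely many translation classes.
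\item They are \emph{non-overlapping} if $\T(\bx)\cap\T(\by)$ is a Lebesgue null set whenever $\bx\ne\by$.
\end{itemize}
\end{definition}

\begin{definition}[Degenerate parameter]
The parameter $\br$ is \emph{degenerate} if $A(0)=\pm1$, $Q\ne1$, and every root of $Q$ is the product of a root of $P$ and a root of unity.
\end{definition}

\begin{theorem}\label{thm:shapes}
Suppose that the tiles have finitely many shapes. Then the following hold.
\begin{enumerate}
\item All $r_i$ are algebraic, and $A(0)=\pm1$.
\item If the tiles have FLC or are non-overlapping, then $Q$ has no root in the open unit disk.
\item In any case, each root of $Q$ in the open unit disk is the product of a root of $P$ and a root of unity.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
If $\br$ satisfies $(\star)$, then the tiles satisfy a GIFS and have FLC. Conversely, suppose that the tiles satisfy a GIFS. If $\br$ is not degenerate, or the tiles have FLC, or they are non-overlapping, then $(\star)$ holds with $H=Q$.
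\end{theorem}

\section{From the algebraic condition to self-affine tiles}\label{sec:suff}

\begin{proposition}\label{prop:suff}
If $\br$ satisfies $(\star)$, then the tiles satisfy a GIFS and have FLC.
\end{proposition}

\begin{proof}
Put $\alpha=1/(P(0)H(0))$ and $B=\alpha PH\in\Z[X]$. Then $B(0)=1$. Given $\bx\in\Z^d$, let $(x_n)_{n\ge0}$ be its forward orbit. Extend it by arbitrary integers $x_n$, $n<0$, and put $v=Px$ and $c=Bx=\alpha Hv$. Since $B(0)=1$, the map $(x_n)_{n<0}\mapsto(c_n)_{n<0}$ is a bijection on integer sequences. Let $\mathcal L(\bx)$ be the set of those $(c_n)_{n<0}$ for which $v_n\in[0,1)$ for all $n<0$. The terms of these sequences, and the $c_n$ with $n\ge0$, are bounded by a constant independent of $\bx$. We only consider sequences $c$ that obey this bound.

We claim that there are finitely many sets $\mathcal L(\bx)$. The roots of $H$ are simple, and they are exactly the roots of $B$ outside the unit disk. An automorphism of $\overline\Q$ fixing $b$ sends a root of $H$ to a root of $B$ with $k$-th power $b$, hence to a root of $H$. Therefore $H$ and $G=(X^k-b)/H$ have coefficients in the ring of integers $\mathcal O$ of $\Q(b)$. We have $v_{n+k}-bv_n=(Gc)_n/\alpha$. For $0\le i<k$, $l\ge1$ and $\varepsilon\in\{0,1\}$, iteration gives
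\[
b^l(v_{i-kl}-\varepsilon)=v_i-\theta,\qquad \theta=\varepsilon b^l+\frac1\alpha\sum_{h=0}^{l-1}b^h(Gc)_{i-k(h+1)} .
\]
Here $\alpha\theta\in\mathcal O$. As $|b|$ is a Pisot number, the images of $\theta$ under the other embeddings of $\Q(b)$ are uniformly bounded. So the numbers $\theta$ that lie in $[0,1]$ form a finite set $\Theta$. Moreover, $\theta$ involves only the $c_n$ with $n<k$. It follows that $\mathcal L(\bx)$ is determined by $c_0,\ldots,c_{k-1}$ and the signs (zero included) of $v_i-\theta$ for $0\le i<k$ and $\theta\in\Theta$. This proves the claim.

Write $H=\sum h_iX^i$. The matrix $H(M)$ is invertible, and
\[
\frac1\alpha\sum_{j\ge0}c_{-1-j}M^j\be=H(M)\sum_{j\ge0}v_{-1-j}M^j\be+\sum_i h_i\sum_{j=0}^{i-1}v_{i-1-j}M^j\be .
\]
With $\mathbf f=-\alpha^{-1}H(M)^{-1}\be$, formula \eqref{eq:point} becomes
\[
\T(\bx)=\bt(\bx)+\Big\{\sum_{j\ge0}c_{-1-j}M^j\mathbf f\;\Big|\;c\in\mathcal L(\bx)\Big\},\qquad
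\bt(\bx)=\bx+H(M)^{-1}\sum_i h_i\sum_{j=0}^{i-1}v_{i-1-j}M^j\be .
\]
Take $\mathcal L(\bx)$ as the type of $\bx$. The points $\by\in\tau^{-1}(\bx)$ correspond to the possible values of $c_{-1}$. The set $\mathcal L(\by)$ consists of the continuations of this value in $\mathcal L(\bx)$, and $M\bt(\by)-\bt(\bx)=c_{-1}\mathbf f$. So the tiles satisfy a GIFS. Finally, $\bt(\bx)$ is a linear function of the integers $x_0,\ldots,x_{d+\deg H-1}$. Hence $\bt(\bx)-\bt(\by)$ takes finitely many values for $\|\bx-\by\|\le C$, which gives FLC.
\end{proof}

\section{The hull of a shift radix system}\label{sec:hull}

\subsection{Nodes and their tiles}
Let
\[
\Omega=\{\xi\in(\R/\Z)^{\Z}\mid A\xi=0\},
\]
and let $\mu$ be the Haar probability measure of this compact group. It is invariant under $\sigma$. Any $\deg A$ consecutive coordinates are independent and uniformly distributed, and so are all coordinates if $A=0$. Let $\widetilde\Omega$ be the group of real sequences whose reduction modulo $1$ lies in $\Omega$. We add elements of $\widetilde\Omega$ to elements of $\Omega$ without further comment.

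For $\bt\in\R^d$, let $\tilde\bt$ be the sequence whose $n$-th term is the first coordinate of $M^n\bt$. These are the real solutions of $Py=0$. Put $\iota(\bt)=\tilde\bt\bmod1$. The characters of $(\R/\Z)^\Z$ are given by the $f\in\Z[X^{\pm1}]$, and such a character is trivial on $\iota(\R^d)$ if and only if $P$ divides $f$. By Gauss's lemma, this means $f\in A\Z[X^{\pm1}]$. Hence $\iota(\R^d)$ is a dense subgroup of $\Omega$, and it acts ergodically by translation.

\begin{definition}[Node, digit, tile]
Let $\xi\in\Omega$. A \emph{node of level $n$} of $\xi$ is a vector $\by\in\R^d$ congruent to $(\xi_n,\ldots,\xi_{n+d-1})^t$ modulo $\Z^d$. The level is regarded as part of the node. The \emph{digit} of $\by$ is the number $v(\by)\in[0,1)$ congruent to $\xi_{n+d}+\br\by$. Its \emph{parent} is the node $M\by+v(\by)\be$ of level $n+1$. Its \emph{tile} $\T_\xi(\by)$ is the set of limits $\lim_k M^k\by^{(k)}$, where $\by^{(0)}=\by$ and $\by^{(k+1)}$ is a child of $\by^{(k)}$. A node and its tile are \emph{essential} if the tile has positive Lebesgue measure.
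\end{definition}

Since $|r_0|<1$, each node has at least one and at most $\lceil1/|r_0|\rceil$ children. The tile $\T_\xi(\by)$ is a non-empty compact subset of the ball of radius $R$ around $\by$. It is the union of the sets $M\T_\xi(\bz)$ over the children $\bz$ of $\by$. The tiles of level $0$ cover $\R^d$: their union is closed by local finiteness, and it comes within $O(\rho^k)$ of every point, as one sees from the nodes of level $-k$.

For $\xi=0$, the tiles of each level are the SRS tiles. Level $n$ of $\sigma\xi$ is level $n+1$ of $\xi$. Adding $\iota(\bt)$ to $\xi$ translates the nodes and tiles of level $n$ by $M^n\bt$ and leaves all digits unchanged. All these objects depend on $\xi$ in a Borel way.

Call $\xi$ \emph{regular} if $\br\in\Q^d$ or if no node of $\xi$ has digit $0$. If $\br\notin\Q^d$, then $\xi_{n+d}$ is uniform and independent of $\xi_n,\ldots,\xi_{n+d-1}$. So in both cases almost every $\xi$ is regular.

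\begin{lemma}\label{lem:cont}
Let $\xi$ be regular, let $\xi^{(j)}\to\xi$ in $\Omega$, and let nodes $\by^{(j)}$ of $\xi^{(j)}$ converge to a node $\by$ of $\xi$, all of the same level. Then, for each $k$, the descendants of $\by^{(j)}$ at depth $k$ converge to those of $\by$, and $\T_{\xi^{(j)}}(\by^{(j)})\to\T_\xi(\by)$ in the Hausdorff metric.
\end{lemma}

\begin{proof}
The digit of a node is continuous modulo $1$. It is continuous as a real number at the nodes of $\xi$, either because it is non-zero there or, for $\br\in\Q^d$, because all digits lie in $a^{-1}\Z$. So the parent map is continuous at these nodes. The descendants at depth $k$ stay in a bounded set, and the first assertion follows. For the second, note that the tile is within $R\rho^k$ of the image of these descendants under $M^k$.
\end{proof}

\subsection{Typical elements of the hull}
Call $\xi$ \emph{good} if it is regular and the tiles of distinct children of any node meet in a null set. A \emph{ray} of $\xi$ is a sequence $y=(\by_n)_{n\ge n_0}$ of essential nodes, where $\by_n$ has level $n$ and parent $\by_{n+1}$. We identify rays that eventually agree. Every ray satisfies $\|\by_n\|\le2R$ for large $n$, so the number of rays is bounded. It is positive because the tiles cover $\R^d$. Let $m(\xi)$ be the number of nodes of level $0$ whose tile contains $\bo$.

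\begin{lemma}\label{lem:typ}
Almost every $\xi$ is good, and each of its rays extends to a chain $(\by_n)_{n\in\Z}$ of essential nodes with $\bo\in\T_\xi(\by_n)$ for all $n$, after finitely many initial nodes have been discarded.
\end{lemma}

\begin{proof}
The parent map sends the nodes of level $0$ whose tiles contain $\bo$ onto those of level $1$. Thus $m(\sigma\xi)\le m(\xi)$. Since $m$ is bounded and $\sigma$ preserves $\mu$, equality holds almost everywhere. So, for almost every $\xi$, the origin never lies in the tiles of two siblings. Applying this to $\xi-\iota(\bt)$ and using Fubini's theorem, we see that almost every $\xi$ is good. In the same way, for almost every $\xi$ the origin lies in no tile of measure zero.

Along a ray, $\dist(\bo,\T_\xi(\by_n))\to0$. Let $E_\varepsilon$ be the set of $\xi$ that have a tile of level $0$ whose distance to $\bo$ lies in $(0,\varepsilon]$. By local finiteness, $\mu(E_\varepsilon)\to0$ as $\varepsilon\to0$. If no tile of some ray of $\xi$ contains $\bo$, then $\sigma^n\xi\in E_\varepsilon$ for all large $n$. By Fatou's lemma, these $\xi$ form a set of measure at most $\mu(E_\varepsilon)$, hence a null set. Finally, if the tile of a node contains $\bo$, then so do the tiles of its parent and of one of its children.
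\end{proof}

\subsection{Subgroups that leave the tiles unchanged}
All our contradictions come from the next proposition. Call a countable subgroup $Z\subset\Omega$ with $\sigma Z=Z$ \emph{large} if $A\ne0$ and $Z$ is infinite, or if $A=0$ and $Z$ is dense. Call it \emph{invisible} if almost every $\xi$ has a ray $y$ with the following property: for each $z\in Z$ and all sufficiently large $n$, the set $\T_\xi(\by_n)$ is a tile of level $n$ of $\xi+z$.

\begin{proposition}\label{prop:inv}
No large subgroup is invisible.
\end{proposition}

\begin{proof}
Let $Z$ be large. We first show that $\overline Z\supset\iota(\R\bt)$ for some $\bt\ne\bo$. This is clear if $A=0$. Otherwise, the annihilator of $Z$ is an ideal $I\ni A$ of infinite index in $\Z[X^{\pm1}]$. As $A$ is primitive, the ring $\Z[X^{\pm1}]/(A,q)$ is finite for each integer $q\ne0$. So $I$ contains no such integer, and it generates a proper ideal of $\Q[X^{\pm1}]$. Hence some irreducible factor $B$ of $A$ divides all elements of $I$. Since $B$ and $P$ have a common root, we can take any non-zero $\bt\in\ker B(M)$.

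Let $m_0$ be the minimum of $m$ over the regular points. By Lemma~\ref{lem:cont}, the function $m$ is upper semicontinuous at regular points. So there is a non-empty open set $O\subset\Omega$ on whose regular points $m=m_0$. Let $\xi'\in O$ be regular. If $\bu$ is small, then each tile of level $0$ of $\xi'$ that contains $\bu$ also contains $\bo$, and $m(\xi'-\iota(\bu))\ge m_0$. Hence the same tiles contain $\bu$ and $\bo$. With the set equation, we obtain:
\begin{equation}\label{eq:inner}
\text{no tile of level $n\ge0$ of a regular $\xi'\in O$ has $\bo$ on its boundary.}
\end{equation}

Suppose that $Z$ is invisible. Choose $\xi\in O$ such that all $\xi+z$, $z\in Z$, are regular, the conclusion of Lemma~\ref{lem:typ} holds, and $\xi$ has a ray $y$ as in the definition. By compactness of $\overline Z$, there are $z_1,\ldots,z_p\in Z$ such that for every $s\in\R$ one of the points $\xi+z_i-\iota(s\bt)$ lies in $O$. For large $n$, the set $K=\T_\xi(\by_n)$ contains $\bo$ and is a tile of level $n$ of each $\xi+z_i$. As $K$ is compact, there is $s$ with $sM^n\bt\in\partial K$. Then $K-sM^n\bt$ is a tile of level $n$ of each $\xi+z_i-\iota(s\bt)$ and has $\bo$ on its boundary. This contradicts \eqref{eq:inner}.
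\end{proof}

\section{Perturbations and rigidity of the tiles}\label{sec:rigid}

\subsection{Stable nodes}
Let $\xi\in\Omega$ and $\zeta\in\widetilde\Omega$. To a node $\by$ of level $n$ of $\xi$ corresponds the node $\by'=\by+\bzeta_n$ of $\xi+\zeta$. We call $\by$ \emph{critical} for $\zeta$ if $v(\by)+(P\zeta)_n\notin[0,1)$. If $\by$ is not critical, then its parent corresponds to the parent of $\by'$, by \eqref{eq:state}. We call $\by$ \emph{$N$-stable} for $\zeta$ if $\bz\mapsto\bz'$ is an isomorphism between the trees of descendants of $\by$ and $\by'$ down to depth $N$. Let $E_{n,N}(\zeta)$ be the set of $\xi$ having a node of level $n$ and norm at most $2R$ that is not $N$-stable for $\zeta$.

\begin{lemma}\label{lem:stable}
If a node $\by$ of level $n$ is not $N$-stable, then for some $1\le j\le N$ there is a critical node $\bz$ of level $n-j$ with $\|M^j\bz-\by\|\le2R$. Moreover, there is a constant $C_N$ with
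\begin{equation}\label{eq:prob}
\mu(E_{n,N}(\zeta))\le C_N\sum_{j=1}^N|(P\zeta)_{n-j}| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that there is no such critical node. A descendant $\bz$ of $\by$ at depth $j\le N$ satisfies $\|M^j\bz-\by\|\le R$, so the tree of $\by$ is mapped into that of $\by'$. Since there are descendants at all depths, we also get $|(P\zeta)_{n-j}|<1$ for $1\le j\le N$. If $\bz'$ is a descendant of $\by'$ at depth $j\le N$, then \eqref{eq:state} shows that $\by-M^j\bz$ is a combination of $\be,\ldots,M^{j-1}\be$ with coefficients of modulus less than $2$. So $\bz$ is not critical, and by induction on $j$ it descends from $\by$. Thus $\by$ is $N$-stable.

For \eqref{eq:prob}, only nodes in a fixed bounded set matter. If $\br\notin\Q^d$, then given $\xi_i,\ldots,\xi_{i+d-1}$, the digit of each node of level $i$ is uniform in $[0,1)$. This node is therefore critical with probability at most $|(P\zeta)_i|$. If $\br\in\Q^d$, then $(P\zeta)_i\in a^{-1}\Z$, and we may take $C_N=a$.
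\end{proof}

\subsection{Rigidity of subdivisions}
From now on we assume that the SRS tiles have finitely many shapes. Let $\xi$ be regular. We approximate it by points $\iota(\bt)$, whose tiles are translates of the SRS tiles, and apply Lemma~\ref{lem:cont}. This shows that the tiles of $\xi$ are among the same finitely many shapes. The same argument shows that FLC passes to $\xi$, with the same finite lists of pairs. The non-overlapping property passes to $\xi$ as well, since the approximating tiles are eventually small translates of the limit tiles.

For a node $\by$ of $\xi$, let $\mathcal P_k(\xi,\by)$ be the collection of the sets $M^k\T_\xi(\bz)$, where $\bz$ runs through the descendants of $\by$ at depth $k$.

\begin{lemma}\label{lem:rigid}
There is $N\ge1$ with the following property. If $\xi$ and $\xi+\zeta$ are good and $\by$ is $N$-stable for $\zeta$, then there is a unique $\bu\in\R^d$ with $\T_{\xi+\zeta}(\by')=\T_\xi(\by)+\bu$. Moreover:
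\begin{enumerate}
\item $M\T_{\xi+\zeta}(\bz')=M\T_\xi(\bz)+\bu$ for every essential child $\bz$ of $\by$;
\item if the SRS tiles satisfy a GIFS, then $\mathcal P_k(\xi+\zeta,\by')=\mathcal P_k(\xi,\by)+\bu$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the pairs $(\T_\xi(\by),M\T_\xi(\bz))$, with $\xi$ good and $\bz$ an essential child of $\by$, form finitely many translation classes. Define the \emph{top} of a bounded set of positive measure as the lexicographically largest point in the support of Lebesgue measure restricted to this set. Up to a null set, $\T_\xi(\by)$ is the disjoint union of boundedly many essential pieces $M\T_\xi(\bz)$, and its top is the top of one of them. There are finitely many choices for the shape of this piece, and the shape determines its position. Removing the piece and repeating the argument proves the claim.

If the SRS tiles satisfy a GIFS, then induction on $k$ shows that $\mathcal P_k(0,\bx)-\bt(\bx)$ depends only on $k$ and $i(\bx)$. By Lemma~\ref{lem:cont}, the sequences $(\mathcal P_k(\xi,\by))_{k\ge0}$ with regular $\xi$ form finitely many translation classes. Since the term with $k=0$ determines the translation, these classes are distinguished by their terms with $k\le k_0$, for some $k_0\ge1$. In the absence of a GIFS, put $k_0=1$.

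We now have finite lists of tiles, of pairs and, in the GIFS case, of tuples $(\mathcal P_0,\ldots,\mathcal P_{k_0})$. There is $\varepsilon>0$ such that two members of a list which are $\varepsilon$-close after a translation are translates of each other. Let $\by$ have level $n$ and be $N$-stable, with $N\ge k_0$, and let $\bz$ be a descendant at depth $0\le k\le k_0$. Comparing the descendants of $\by$ and $\by'$ at depth $N$, we see that $M^k\T_{\xi+\zeta}(\bz')$ is within $2R\rho^N$ of $M^k\T_\xi(\bz)+M^N\bzeta_{n-N}$. It suffices to choose $N$ with $2R\rho^N<\varepsilon$.
\end{proof}

We fix this $N$. Note that, for a node of level $n$, the translation in the lemma satisfies
\begin{equation}\label{eq:ubound}
\|\bu\|\le2R+\|\bzeta_n\| .
\end{equation}

\subsection{Perturbations that are small in the past}
We next show that the translation vanishes if $\zeta$ is small on all lower levels. The proof constructs a descending chain that avoids hyperplanes, in the manner of the hyperplane game of \cite{BFKRW}.

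\begin{lemma}\label{lem:fixed}
Let $\br\notin\Q^d$. There are $L>N$ and $\varepsilon_0>0$ with the following property. Let $\xi$ and $\xi+\zeta$ be good, and let $|\zeta_i|\le\varepsilon_0$ for all $i<n+d$. If $\by$ is an essential $L$-stable node of level $n$, then $\T_{\xi+\zeta}(\by')=\T_\xi(\by)$.
\end{lemma}

\begin{proof}
We claim that, for suitable $L$ and $\varepsilon_0$, the node $\by$ has an essential $L$-stable descendant at depth $l=L-N$. Let $\bx$ be a descendant at depth $l$ that is not $L$-stable. By Lemma~\ref{lem:stable}, there are $1\le j\le L$ and a critical node $\bz$ of level $n-l-j$ with $\|M^j\bz-\bx\|\le2R$. Then $\|M^{l+j}\bz-\by\|\le3R$, and $M^l\T_\xi(\bx)$ lies within $3R\rho^l$ of $M^{l+j}\bz$.

Let $\bz_1,\bz_2$ be two such critical nodes with the same $j$. Their difference lies in a finite subset of $\Z^d$ that depends only on $L$. Both digits are within $O(\varepsilon_0)$ of an integer, hence so is $\br(\bz_1-\bz_2)$. If $\varepsilon_0$ is small in terms of $L$, it follows that $\br(\bz_1-\bz_2)\in\Z$. Since $\br\notin\Q^d$, the group $\{\bz\in\Z^d\mid\br\bz\in\Z\}$ has rank less than $d$. So, for each $j$, the points $M^{l+j}\bz$ lie in one affine hyperplane.

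The sets $M^l\T_\xi(\bx)$ with $\bx$ not $L$-stable therefore lie in $L$ slabs of width $O(\rho^l)$ inside a ball of radius $R$. Their union has measure $O(L\rho^{L-N})$, with a constant depending only on $\br$. Choose $L$ so that this is less than the least measure of an essential tile, and then choose $\varepsilon_0$. The claim follows.

Iterating the claim, we get an infinite descending chain of essential nodes starting at $\by$, all of which are $N$-stable. Let $\bu_k$ be the translation that Lemma~\ref{lem:rigid} attaches to the node at depth $k$. Then $\bu_0=M^k\bu_k$ by part~(1) of that lemma, and $\bu_k$ is bounded by \eqref{eq:ubound}. Thus $\bu_0=\bo$.
\end{proof}

\section{SRS tiles with finitely many shapes}\label{sec:shapes}

\subsection{Perturbations that are small in the future}
Let $W$ be a countable subgroup of $\widetilde\Omega$ with $\sigma W=W$, whose elements tend to $0$ exponentially as $n\to+\infty$. By \eqref{eq:prob} and the Borel--Cantelli lemma, almost every $\xi$ has the following property: for each $w\in W$, the point $\xi+w$ is good, and $\xi\notin E_{n,N}(w)$ for all large $n$. Let $y$ be a ray of such a $\xi$. By Lemma~\ref{lem:rigid}, the nodes $\by_n+\bw_n$ eventually form a ray $y+w$ of $\xi+w$, and there is a vector $U_y(w)\in\R^d$ with
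\begin{equation}\label{eq:drift}
\T_{\xi+w}(\by_n+\bw_n)=\T_\xi(\by_n)+M^nU_y(w)\qquad\text{for all large }n .
\end{equation}
We call $U_y:W\to\R^d$ the \emph{drift} of the ray.

\begin{lemma}\label{lem:drift}
There is a finite non-empty set $\mathcal U$ of maps $W\to\R^d$ which is the set of drifts of the rays of $\xi$ for almost every $\xi$. It has the following properties.
\begin{enumerate}
\item Each $U\in\mathcal U$ is additive on a subgroup $W_1$ of finite index in $W$ with $\sigma W_1=W_1$.
\item The formula $(\sigma U)(\sigma w)=MU(w)$ defines a permutation of $\mathcal U$.
\item There is $\kappa>0$ such that $\sum_{i\ge n-N}|(Pw)_i|<\kappa$ implies $\|M^nU(w)\|\le2R+\|\bw_n\|$ for all $U\in\mathcal U$.
\item If the SRS tiles have FLC or are non-overlapping, then $\#\mathcal U=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $\iota(\bt)$ to $\xi$ translates both sides of \eqref{eq:drift} by $M^n\bt$. So the finite set of drifts of $\xi$ is a measurable function of $\xi$ that is almost everywhere invariant under each $\iota(\bt)$. By ergodicity, it is almost everywhere equal to a fixed set $\mathcal U$.

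From \eqref{eq:drift} we get, almost everywhere,
\[
U_{y+w}(w^*)=U_y(w+w^*)-U_y(w),\qquad U_{\sigma y}(\sigma w)=MU_y(w).
\]
The second identity gives (2). By the first, $W$ acts on $\mathcal U$ through $(w\cdot U)(w^*)=U(w+w^*)-U(w)$. Let $W_1$ be the kernel of this action. It has finite index, and it is invariant under $\sigma^{\pm1}$ because $\sigma(w\cdot U)=(\sigma w)\cdot(\sigma U)$. This proves (1).

Put $\kappa=1/(NC_N)$. Under the hypothesis of (3), the union of the sets $E_{i,N}(w)$, $i\ge n$, has measure less than $1$. Choose a typical $\xi$ outside this union and a ray of $\xi$ with drift $U$. By Lemma~\ref{lem:typ}, we may assume that the ray is defined on all levels and that its nodes have norm at most $R$. Those of level at least $n$ are $N$-stable. Hence \eqref{eq:drift} already holds at level $n$, and \eqref{eq:ubound} gives (3).

If the tiles are non-overlapping, then Fubini's theorem gives $m(\xi)=1$ almost everywhere. By Lemma~\ref{lem:typ}, almost every $\xi$ then has only one ray. If the tiles have FLC and $y,y^*$ are two rays of $\xi$, then $M^n(U_y(w)-U_{y^*}(w))$ lies in a fixed finite set for all large $n$, by \eqref{eq:drift}. As this vector tends to $\bo$, it vanishes. This proves (4).
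\end{proof}

\subsection{Proof of Theorem~\ref{thm:shapes}}
(1) Suppose that $A=0$ or $|A(0)|>1$. If $A=0$, let $w^0$ be a sequence whose only non-zero term $w^0_{-1}$ is irrational. Otherwise, put $w^0_n=0$ for $n\ge0$ and $w^0_{-1}=1/A(0)$, and define $w^0_n$ for $n<-1$ recursively by $(Aw^0)_n=0$. In both cases $w^0\in\widetilde\Omega$. Let $W$ be the group generated by the shifts of $w^0$.

Each $w\in W_1$ vanishes from some index on. Lemma~\ref{lem:drift}~(3), with $n$ large, shows that every $U\in\mathcal U$ is bounded on the multiples of $w$. By additivity, $U(w)=\bo$. In view of \eqref{eq:drift}, the image $Z$ of $W_1$ in $\Omega$ is invisible. If $A=0$, then $Z$ is dense, since $W_1\supset qW$ for some $q\ge1$. If $A\ne0$, then the shifts of $w^0$ are distinct modulo $1$. So the image of $W$ is infinite, and hence so is $Z$. This contradicts Proposition~\ref{prop:inv}.

(2) Suppose that $Q$ has a root in the open unit disk. Then the real solutions of $Aw=0$ that decay exponentially at $+\infty$ form a space of dimension greater than $d$. Choose such a solution $w^0$ with $Pw^0\ne0$, and let $W$ be the $\Q$-span of its shifts. As $W$ is divisible, $W_1=W$. By Lemma~\ref{lem:drift}, the set $\mathcal U$ consists of a single $\Q$-linear map $U$, and $U\sigma=MU$. Put
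\[
Z=\{w-\iota(U(w))\bmod1\mid w\in W\}.
\]
This group satisfies $\sigma Z=Z$, and it is invisible by \eqref{eq:drift}. It contains the reductions of all rational multiples of $w^0-\widetilde{U(w^0)}$. This real sequence is non-zero because $P$ does not annihilate it. So $Z$ is infinite, contrary to Proposition~\ref{prop:inv}.

(3) Let $\gamma$ be a root of $Q$ with $|\gamma|<1$ that is not of the stated form. Let $V$ be the real span of the sequences $(\Re\gamma^n)$ and $(\Im\gamma^n)$, and let $W\subset V$ be the $\Q$-span of their shifts. Again $W_1=W$. Each $U\in\mathcal U$ is $\Q$-linear and, by Lemma~\ref{lem:drift}~(3), bounded near $0$. So it extends to a real linear map on $V$. By Lemma~\ref{lem:drift}~(2), we have $U\sigma^p=M^pU$ for some $p\ge1$. But $\sigma^p|_V$ and $M^p$ have no common eigenvalue, and thus $U=0$. The image of $W$ in $\Omega$ is therefore infinite and invisible, a contradiction. \qed

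\begin{corollary}\label{cor:conj}\leavevmode
\begin{enumerate}
\item Let $a_dX^d+\cdots+a_0\in\Z[X]$ be primitive and expanding, and let $\br=(a_d/a_0,\ldots,a_1/a_0)$. The tiles have finitely many shapes if and only if $a_d=\pm1$.
\item Let $\beta$ be a Pisot number with minimal polynomial $(X-\beta)P(X)$. The tiles have finitely many shapes if and only if $\beta$ is a unit.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $A=\pm a_0P$, so $A(0)=\pm a_d$. In the second case $A$ is the minimal polynomial of $\beta$. Apply Theorem~\ref{thm:shapes}~(1) and Proposition~\ref{prop:suff}.
\end{proof}

The Brunotte tiles and the integral beta-tiles of \cite[Sections~5 and~6]{BSSST} are linear images of these SRS tiles, so the corollary applies to them as well.

\section{From self-affine tiles to the algebraic condition}\label{sec:nec}

\subsection{Critical nodes on two distant levels}
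Suppose that $A\ne0$ and $\ell=\deg Q\ge1$. For $\xi\in\Omega$, let $\eta$ be its representative in $[0,1)^\Z$, and put $\omega=\omega(\xi)=P\eta$. The digits of the nodes of level $i$ are congruent modulo $1$ to the numbers $\omega_i+\br\bx$, $\bx\in\Z^d$. Let $\Lambda=\Z+r_0\Z+\cdots+r_{d-1}\Z$. The next lemma shows that, unless $Q$ is as in $(\star)$, a small perturbation rarely makes nodes near the origin critical on two distant levels at once.

\begin{lemma}\label{lem:walls}
Suppose that $Q$ divides no binomial $X^k-b$ with $k\ge1$ and $b\in\R$, or that some root of $Q$ is not an algebraic integer. Let $F\subset\Lambda$ be finite. Then there are numbers $\varepsilon_k\to0$ such that, for all $k\ge1$ and all $C,C'>0$,
\[
\limsup_{s\downarrow0}\frac1s\,\mu\big\{\xi\mid\dist(\omega_0,F)\le Cs,\ \dist(\omega_k,F)\le C's\big\}\le C\varepsilon_k .
\]
\end{lemma}

\begin{proof}
Denote the set in question by $S$. Write $X^k=QG_k+J_k$ with $\deg J_k<\ell$. The sequence $c=A\eta=aQ\omega$ has bounded integer terms, and
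\begin{equation}\label{eq:omega}
\omega_k=(J_k\omega)_0+(G_kc)_0/a .
\end{equation}
For fixed $k$, the last term takes finitely many values. The numbers $\eta_0,\ldots,\eta_{d+\ell-1}$ are independent and uniform, and $P$ is monic. So $(\omega_0,\ldots,\omega_{\ell-1})$ has a density bounded by $1$ with bounded support, and so has $\omega_0$.

If $J_k$ is not constant, then $S$ confines two independent linear forms in $\omega_0,\ldots,\omega_{\ell-1}$ to finitely many intervals of length $O(s)$. Hence $\mu(S)=O(s^2)$, and we can take $\varepsilon_k=0$. This settles the case that $Q$ divides no binomial.

Now let $Q$ have a root that is not an algebraic integer. Consider the closed subgroup
\[
\Omega^+=\{\zeta\in\Omega\mid\zeta_i=0\text{ for all }i<d+\ell\}.
\]
Each coordinate takes finitely many values on $\Omega^+$. Thus $\chi_k(\zeta)=(P\zeta)_k\bmod\Lambda$, computed with any real representative of $\zeta$, is a locally constant homomorphism $\Omega^+\to\R/\Lambda$. Let $I_k$ be the cardinality of its image. Since $\sigma^{-1}\Omega^+\subset\Omega^+$, we have $I_k\le I_{k+1}$.

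We claim that $I_k\to\infty$. Otherwise there is $q\ge1$ with $q\chi_k=0$ for all $k$. Let $\zeta$ be the real sequence with $\zeta_i=0$ for $i<d+\ell$, $(A\zeta)_0=1$, and $(A\zeta)_i=0$ for $i\ge1$. Then $g=P\zeta$ satisfies $g_i=0$ for $i<\ell$ and $g_\ell=1/a$, while $(Qg)_i=0$ and $g_i\in q^{-1}\Lambda$ for $i\ge1$. The vectors $(g_i,\ldots,g_{i+\ell-1})^t$, $i\ge1$, span $\R^\ell$. They generate a finitely generated group that the companion matrix of $Q$ maps into itself. So this matrix is annihilated by a monic integer polynomial, contrary to our assumption.

It remains to treat those $k$ for which $J_k$ is constant. Fix $\xi$ and let $\zeta$ vary in $\Omega^+$. Then $\omega_0(\xi+\zeta)=\omega_0(\xi)$. By \eqref{eq:omega}, two values of $\omega_k(\xi+\zeta)$ differ by an element of a finite set that does not depend on $\xi$. For small $s$, at most $\#F$ of these values are therefore within $C's$ of $F$. The value $\omega_k(\xi+\zeta)$ determines $\chi_k(\zeta)$. So the $\zeta$ with $\xi+\zeta\in S$ form a set of Haar measure at most $\#F/I_k$ in $\Omega^+$. Integrating over $\xi$ gives $\mu(S)\le2Cs(\#F)^2/I_k$, and we take $\varepsilon_k=2(\#F)^2/I_k$.
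\end{proof}

\subsection{Expanding roots}

\begin{proposition}\label{prop:exp}
Suppose that the tiles satisfy a GIFS and that $Q$ has a root $\beta$ with $|\beta|>1$. Then $Q$ divides a real binomial $X^k-b$, and all its roots are algebraic integers.
\end{proposition}

\begin{proof}
Assume the contrary, so that Lemma~\ref{lem:walls} applies. Note that $\br\notin\Q^d$. Let $W\subset\widetilde\Omega$ be the $\Q$-span of the shifts of the sequence $(\Re\beta^n)$, and fix $\delta\in W$. Then $A\delta=0$, and $\delta_n\to0$ as $n\to-\infty$. Let $\mathcal C(\xi)$ be the collection of essential tiles of level $0$ of $\xi$ that contain $\bo$, regarded as subsets of $\R^d$ without their nodes. For $s>0$ put
\[
D(s)=\mu\{\xi\mid\mathcal C(\xi+s\delta)\ne\mathcal C(\xi)\}.
\]
Since $\mu$ is translation invariant, $D(s+s')\le D(s)+D(s')$. We shall show that $D(s)=o(s)$.

Fix $n\ge0$, and let $s$ be so small that $|s\delta_i|\le\varepsilon_0$ for $i<n+d$ and $\|s\boldsymbol\delta_n\|\le R$. Suppose that $\xi$ and $\xi+s\delta$ are good and that $\xi\notin E_{n,L}(s\delta)$. Each tile of level $n$ of $\xi$ or of $\xi+s\delta$ that contains $\bo$ corresponds to a node of $\xi$ of norm at most $2R$, and this node is $L$-stable. By Lemma~\ref{lem:rigid}, it is essential for $\xi$ if and only if the corresponding node is essential for $\xi+s\delta$. In that case the two tiles are equal, by Lemma~\ref{lem:fixed}. By Lemma~\ref{lem:rigid}~(2), they also have the same subdivision into tiles of level $0$. Hence $\mathcal C(\xi+s\delta)=\mathcal C(\xi)$. Using this both for level $0$ and for level $n$, we obtain
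\begin{equation}\label{eq:D}
D(s)\le\mu\big(E_{0,L}(s\delta)\cap E_{n,L}(s\delta)\big)
\end{equation}
for all sufficiently small $s$.

The critical nodes given by Lemma~\ref{lem:stable} lie in a bounded set that does not depend on $n$. So there is a finite set $F\subset\Lambda$, independent of $n$, such that for small $s$ each $\xi\in E_{n,L}(s\delta)$ satisfies
\[
\dist(\omega_j,F)\le s|(P\delta)_j|\qquad\text{for some }j\text{ with }n-L\le j<n .
\]
Let $C>0$ be an upper bound for $|(P\delta)_i|$, $-L\le i<0$, and let $n>L$. By \eqref{eq:D}, the invariance of $\mu$ under $\sigma$, and Lemma~\ref{lem:walls},
\[
\limsup_{s\downarrow0}\frac{D(s)}s\le L^2C\sup_{k>n-L}\varepsilon_k .
\]
Letting $n\to\infty$ gives $D(s)=o(s)$. Since $D(1)\le jD(1/j)$ for every $j\ge1$, we conclude that $D(1)=0$.

Thus $\mathcal C(\xi+\delta)=\mathcal C(\xi)$ for almost every $\xi$ and all $\delta\in W$. As $\sigma W=W$, the same holds on every level. By Lemma~\ref{lem:typ}, the image of $W$ in $\Omega$ is invisible. It is also infinite, which contradicts Proposition~\ref{prop:inv}.
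\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The first assertion is Proposition~\ref{prop:suff}. Suppose now that the tiles satisfy a GIFS. Then they have finitely many shapes, and $A(0)=\pm1$ by Theorem~\ref{thm:shapes}. Hence $PQ/(P(0)Q(0))=\pm A$ has integer coefficients. If $Q=1$, then $(\star)$ holds.

Suppose that $Q$ has a root $\beta$ with $|\beta|>1$. By Proposition~\ref{prop:exp}, $Q$ divides $X^k-b$, where $b=\beta^k$ is a real algebraic integer. It is a unit because $A(0)=\pm1$. Every conjugate of $b$ is the $k$-th power of a root of $P$ or of $Q$, so it lies in the open unit disk or equals $b$. Thus $|b|$ is a Pisot unit, and $(\star)$ holds with $H=Q$.

Finally, suppose that $Q\ne1$ and that $Q$ has no root of modulus greater than $1$. Then neither has $A$. An irreducible factor of $A$ with a root on the unit circle has a set of roots that is closed under inversion. Since it shares a root with $P$, it would have a root of modulus greater than $1$. So all roots of $Q$ lie in the open unit disk. By Theorem~\ref{thm:shapes}~(2) and~(3), the parameter is degenerate, the tiles do not have FLC, and they are not non-overlapping. This case is excluded by the hypothesis. \qed

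\section{Examples}

In dimension one the tiles are non-overlapping by \cite[Theorem~4.9]{BSSST}, so no hypothesis on local complexity is needed.

\begin{corollary}\label{cor:d1}
Let $d=1$ and $0<|r|<1$. The tiles satisfy a GIFS if and only if $1/r$ is an integer or a quadratic unit.
\end{corollary}

\begin{proof}
These parameters satisfy $(\star)$ with $\deg H\le1$. Conversely, let the tiles satisfy a GIFS, so that $(\star)$ holds with $H=Q$. If $Q=1$, then $1/r\in\Z$. Otherwise, choose an automorphism of $\overline\Q$ that moves $b$ into the unit disk. It sends the roots of $Q$ to distinct roots of $P$. Hence $\deg Q=1$, and $-r$ is the conjugate of a quadratic unit.
\end{proof}

\begin{example}\label{ex:pent}
Let $\varphi=(1+\sqrt5)/2$ and $\br=(\varphi^{-2},-1)$, so that $P=X^2-X+\varphi^{-2}$. The polynomial $H=X^2-X+\varphi^2$ has the roots $\varphi e^{\pm2\pi i/5}$ and therefore divides $X^5-\varphi^5$. As
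\[
PH=X^4-2X^3+4X^2-3X+1,
\]
the tiles are self-affine. Here $\deg Q=2$, so this parameter belongs neither to a CNS nor to a beta-expansion.
\end{example}

\begin{example}\label{ex:cubic}
Let $\theta\approx2.879$ be the largest root of
\[
X^3-3X^2+1=(X-\theta)(X^2-\theta^{-2}X-\theta^{-1}),
\]
and take $d=1$ and $r=-1/\theta$. By Corollary~\ref{cor:d1}, the tiles do not satisfy a GIFS. We show that they have finitely many shapes nevertheless.

We have $\tau(x)=\lceil x/\theta\rceil$. With $f(x)=\lfloor\theta x\rfloor$, the set $\tau^{-n}(x)$ consists of the integers in $(f^n(x-1),f^n(x)]$. Hence $\T(x)=[\psi(x-1),\psi(x)]$, where $\psi(x)=\lim\theta^{-n}f^n(x)$. Put $x_n=f^n(x)$ and $e_n=\theta x_n-x_{n+1}\in[0,1)$. The number
\[
e_{n+2}-\theta^{-2}e_{n+1}-\theta^{-1}e_n=-(x_{n+3}-3x_{n+2}+x_n)
\]
is an integer, and it lies in $(-1,1)$ because $\theta^{-2}+\theta^{-1}<1$. So it vanishes, and $\psi(x)$ is a fixed linear function of $(x,f(x),f^2(x))$. This integer vector changes by a bounded amount when $x$ is replaced by $x-1$. The lengths $\psi(x)-\psi(x-1)$ therefore take finitely many values.
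\end{example}

\section{Conjectures and perspectives}

For degenerate parameters, our argument does not exclude that overlapping tiles have different drifts which are permuted by $\sigma$. We expect that this never happens.

\begin{conjecture}
The tiles of a degenerate parameter do not satisfy a GIFS.
\end{conjecture}

By Theorem~\ref{thm:main}, it would be enough to show that these tiles are non-overlapping. The conjecture would remove the hypothesis on local complexity from Result~\ref{res:1} altogether.

Example~\ref{ex:cubic} shows that having finitely many shapes is weaker than satisfying a GIFS. For non-overlapping tiles, Theorem~\ref{thm:shapes} restricts the first property to parameters with $A(0)=\pm1$ for which $Q$ has no root in the open unit disk. For $d=1$, this means that $1/|r|$ is an integer, a Pisot number or a Salem number.

\begin{problem}
Which of these parameters have finitely many shapes? In particular, can $Q$ have a root on the unit circle?
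\end{problem}

\end{document}
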